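\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problems}[theorem]{Problems}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varepsilon}

\title{Net Quantization and Quotients Isomorphic to $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dilworth, Odell, Schlumprecht and Zs\'ak proved that a separable Banach space $X$ has a total minimal system with the coefficient quantization property exactly when it contains $c_0$. They asked whether a basis with the weaker \textit{net quantization property} already forces a copy of $c_0$. We show that it does not, and we characterize the spaces in which net quantization is possible. A bounded minimal system with this property exists if and only if $c_0$ is a quotient of $X$. A basis with this property exists if and only if $X$ has no finite cotype and has a basis whose biorthogonal functionals span a space containing $\ell_1$. When $X$ has a basis and $X^*$ has the bounded approximation property, the latter condition says just that $c_0$ is a quotient of $X$. In general it is stronger.
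\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $(e_i)$ be a semi-normalized sequence with dense linear span in a Banach space $X$. Suppose that we wish to approximate the vectors of $X$, with a uniformly bounded error, by elements of the group
$$\mathcal F_1((e_i))=\Big\{\sum_{i\in E}k_ie_i\colon k_i\in\Z,\ E\subset\N\text{ finite}\Big\}.$$
If this can be done, then $(e_i)$ is said to have the \textit{Net Quantization Property} (NQP). If it can be done without enlarging the support of a finitely supported vector, then $(e_i)$ has the \textit{Coefficient Quantization Property} (CQP). Each property has a strong form (SNQP, SCQP), in which the admissible values of the $i$-th coefficient form an arbitrary $1$-net of $\R$. Highly redundant sequences with the NQP exist in every separable space. Our problem is to decide which spaces have such a sequence without redundancy, that is, a basis or a bounded minimal system.

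These notions are due to Dilworth, Odell, Schlumprecht and Zs\'ak \cite{DOSZ}. Their main theorem solves the problem for the CQP: a separable space has a total minimal system with the CQP if and only if it contains $c_0$, and the system may be taken to be a weakly null basis if the space has a basis. For the NQP they obtained the necessary condition that $X^*$ contains $\ell_1$. They asked whether a space with an NQP basis must contain $c_0$, and whether $\ell_1$ has an NQP basis or minimal system \cite[Problems 5.16 and 5.17]{DOSZ}. Together with Casazza they later found that finite cotype is an obstruction for bases, so that $\ell_1$ has no NQP basis \cite[Section 5]{CDOSZ}. H\'ajek and Medina \cite{HM1} applied the theorem of \cite{DOSZ} to Lipschitz-free spaces over nets. To treat $\mathcal L_\infty$-spaces, which need not contain $c_0$, they replaced it by a rounding of coordinates in an ambient $\ell_\infty$ \cite{HM2}.

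The following theorem gives necessary and sufficient conditions for the NQP. Its last part removes totality and minimality from the theorem of \cite{DOSZ}. The quantizing systems are always understood to be semi-normalized and to have dense linear span.

\begin{maintheorem} Let $X$ be a separable infinite-dimensional Banach space.
\begin{itemize}
\item[(a)] $X$ has a bounded minimal system with the NQP if and only if $c_0$ is isomorphic to a quotient of $X$. The system can then be chosen normalized, total, and with the SNQP.
\item[(b)] $X$ has a basis with the NQP if and only if $X$ has no finite cotype and has a basis $(b_i)$ such that $[(b_i^*)]$ contains $\ell_1$. In this case $X$ has a normalized basis with the SNQP.
\item[(c)] Suppose that $X$ has a basis and that $X^*$ has the bounded approximation property. Then $X$ has a basis with the NQP if and only if $X$ has no finite cotype and $c_0$ is isomorphic to a quotient of $X$. The assumption on $X^*$ cannot be omitted.
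\item[(d)] $X$ has a dictionary with the CQP which is not relatively norm compact if and only if $X$ contains $c_0$.
\end{itemize}
\end{maintheorem}

The necessity of the conditions in (a), (b) and (c) comes from \cite{DOSZ} and \cite{CDOSZ}; short proofs are included in Section~\ref{sec: properties}. The main work lies in the sufficiency, which is proved in Section~\ref{sec: minimal} for minimal systems (Theorem~\ref{thm: minimal}) and in Section~\ref{sec: bases} for bases (Theorem~\ref{thm: bases} and Corollary~\ref{cor: BAP}). These two sections can be read independently of each other.

The idea is as follows. In \cite{DOSZ} the rounding errors are moved into a copy of $c_0$, where they do not accumulate. We have no such subspace. Instead we arrange that the total error at each stage is close to a projection of a single element of a fixed bounded set $K\subset X^{**}$. Section~\ref{sec: bidual} shows that a copy of $\ell_1$ in $X^*$ yields a set $K$ in which the next block of coefficients of an element can be prescribed at will, with almost no effect on the earlier ones.

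Section~\ref{sec: examples} contains examples. The space $\ell_1$ has a bounded total minimal system with the SNQP. There are SNQP bases in a Schur space with an unconditional basis, and in every separable $\mathcal L_\infty$-space. This answers Problem~5.16 of \cite{DOSZ} and the remaining half of Problem~5.17. We also give the example needed for (c), and a basis with the NQP but not the SNQP, which answers \cite[Question 7.1(2)]{DOSZ}. Part (d) is a short deduction from the results of \cite{DOSZ} and is proved in Section~\ref{sec: c0}.

Our notation follows \cite{DOSZ}, and results from that paper are numbered as in its 2006 preprint. For standard facts we refer to \cite{AK,LT}. All spaces are real. We write $Ba(X)$ for the closed unit ball of $X$, $[(x_i)]$ for the closed linear span of $(x_i)$, and $Y\hookrightarrow X$ if $X$ contains an isomorphic copy of $Y$. The operator $y\mapsto x^*(y)x$ is denoted by $x^*\otimes x$. If $T$ is a finite rank operator on $X$ and $z\in X^{**}$, then $Tz$ stands for $T^{**}z$, which belongs to $X$. By the Maurey--Pisier theorem \cite{MaP}, $X$ has no finite cotype if and only if it contains $(1+\eta)$-isomorphic copies of $\ell_\infty^n$ for all $n$ and all $\eta>0$.

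\section{The Quantization Properties}\label{sec: properties}

From now on $X$ is separable and infinite-dimensional. A \textit{dictionary} for $X$ is a sequence $(e_i)$ with $[(e_i)]=X$ and $0<\inf\|e_i\|\le\sup\|e_i\|<\infty$. A \textit{minimal system} is a dictionary which admits biorthogonal functionals $(e_i^*)\subset X^*$. It is \textit{total} if these separate the points of $X$, and \textit{bounded} if $\sup\|e_i^*\|<\infty$. By a \textit{$\delta$-net} we mean a subset of $\R$ which contains $0$ and meets every closed interval of length $2\delta$.

\begin{definition}[\cite{DOSZ}] Let $(e_i)$ be a dictionary for $X$ and let $\vp,\delta>0$.
\begin{itemize}
\item[(a)] $(e_i)$ has the $(\vp,\delta)$-SNQP if for all $\delta$-nets $(D_i)$ and all $x\in X$ there are a finite set $E\subset\N$ and $d_i\in D_i$ such that $\|x-\sum_{i\in E}d_ie_i\|\le\vp$.
\item[(b)] $(e_i)$ has the $(\vp,\delta)$-SCQP if for all $\delta$-nets $(D_i)$, all finite $E\subset \N$ and all $x\in[(e_i)_{i\in E}]$ there are $d_i\in D_i$ such that $\|x-\sum_{i\in E}d_ie_i\|\le\vp$.
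\item[(c)] The $(\vp,\delta)$-NQP and the $(\vp,\delta)$-CQP are defined as in (a) and (b), respectively, using only the sets $D_i=\delta\Z$.
\end{itemize}
We omit $(\vp,\delta)$ when the property holds for some choice of these numbers.
\end{definition}

\begin{remarks}\label{rems: elementary}
(i) Each property is unchanged if $\vp$ and $\delta$ are multiplied by the same positive number. Up to a change of $\vp$, each is preserved by isomorphisms. The strong forms imply the plain ones.

(ii) If $(e_i)$ has the $(\vp,\delta)$-SNQP and $\inf\|e_i\|\ge a>0$, then $(e_i/\|e_i\|)$ has the $(\vp,a\delta)$-SNQP. Indeed, dividing an $a\delta$-net by $\|e_i\|$ produces a $\delta$-net.

(iii) When a $1$-net has been assigned to each vector of some family, a \textit{quantized combination} of the family will mean a finite linear combination whose coefficients lie in the assigned nets.
\end{remarks}

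We first record the known obstructions. Part (a) below is essentially contained in \cite[Theorems 5.18 and 6.8]{DOSZ}. Part (b), and the use of volume estimates to prove it, come from \cite[Section 5]{CDOSZ}.

\begin{proposition}\label{prop: necessary} Let $(e_i)$ be a bounded minimal system for $X$ with the NQP.
\begin{itemize}
\item[(a)] A subsequence of $(e_i^*)$ is equivalent to the unit vector basis of $\ell_1$.
\item[(b)] If $(e_i)$ is a basis, then $X$ has no finite cotype.
\end{itemize}
\end{proposition}

\begin{proof} Let $(e_i)$ have the $(\vp,1)$-NQP and put $M=\sup\|e_i^*\|$.

(a) Given $A\subset\N$, let $x_n=\frac12\sum_{i\in A,\,i\le n}e_i$ and choose $y_n\in\mathcal F_1((e_i))$ with $\|x_n-y_n\|\le\vp$. If $z\in X^{**}$ is a weak-star cluster point of $(x_n-y_n)$, then $z(e_i^*)\in\frac12+\Z$ for $i\in A$ and $z(e_i^*)\in\Z$ for $i\notin A$. Since $A$ is arbitrary, $(e_i^*)$ has no weakly Cauchy subsequence, and Rosenthal's $\ell_1$ theorem \cite{R} applies.

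(b) Identify $E_n=[(e_i)_{i\le n}]$ with $\R^n$ by means of the basis. Applying the $n$-th basis projection, we get $\R^n=\Z^n+R\,Ba(E_n)$ with $R$ independent of $n$. Hence $Ba(E_n)$ has volume at least $R^{-n}$. If a matrix $T$ maps $Ba(\ell_2^n)$ into $Ba(E_n)\subset[-M,M]^n$, then its rows have Euclidean length at most $M$, and so $|\det T|\le M^n$. Thus the volume ratio satisfies $\operatorname{vr}(E_n)\ge c\sqrt n$ for some $c>0$.

On the other hand, $\operatorname{vr}(E_n)\le C\,C_2(E_n)\log(2C_2(E_n))$, where $C$ is absolute and $C_2$ is the Gaussian cotype $2$ constant \cite{MiP}. Up to an absolute factor, $C_2(E_n)$ can be computed with $n$ vectors \cite{TJ}. If $X$ had cotype $q<\infty$, H\"older's inequality would therefore give $C_2(E_n)=O(n^{1/2-1/q})$, which contradicts the lower bound.
\end{proof}

\begin{remark} Without boundedness there is no obstruction (compare \cite[Section 3]{CDOSZ}). Let $(x_i)$ be any normalized total minimal system for $X$, and put $e_{2k-1}=x_{2k-1}+2^{-k}x_{2k}$ and $e_{2k}=e_{2k-1}+2^{-k}x_{2k-1}$. Then $(e_i)$ is a total minimal system. It has the NQP because $\mathcal F_1((e_i))$ contains $2^{-k}x_{2k-1}$ and $2^{-k}x_{2k}$ for every $k$.
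\end{remark}

Both of our constructions use the following change of basis. It is taken from the proof of \cite[Theorem 4.1]{DOSZ}, where the vectors are attributed to Wojtaszczyk \cite{W}.

\begin{lemma}\label{lem: block} Let $\phi,u_1,\dots,u_N$ be vectors with biorthogonal functionals $\phi^*$, $u_1^*,\dots,u_N^*$. Put
\begin{align*}
v_{N+1}&=\sum_{j=1}^Nu_j, & v_j&=u_j+\frac{\phi}{N}\quad(j\le N),\\
v_{N+1}^*&=\frac1N\sum_{j=1}^Nu_j^*-\phi^*, & v_j^*&=u_j^*-v_{N+1}^*\quad(j\le N).
\end{align*}
Then $(v_j,v_j^*)_{j\le N+1}$ is biorthogonal, and its vectors and functionals span the same spaces as the original ones. For any $1$-nets and any $w\in[(v_j)]$ there is a quantized combination $y$ of $(v_j)$ such that
$$w-y=\frac sN\phi+\sum_{j=1}^Nt_ju_j,\qquad\text{where }|s|\le1\text{ and }\max_j|t_j|\le3.$$
\end{lemma}

\begin{proof} Biorthogonality is a direct computation, and the spans then agree by dimension. Let $w=\sum a_jv_j$. Choose $d_j\in D_j$ successively so that $|\sum_{j\le k}(a_j-d_j)|\le1$ for $k\le N$ and $|a_{N+1}-d_{N+1}|\le1$. Then $y=\sum d_jv_j$ works, with $s=\sum_{j\le N}(a_j-d_j)$ and $t_j=(a_j-d_j)+(a_{N+1}-d_{N+1})$.
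\end{proof}

\section{Prescribing Coefficients in the Bidual}\label{sec: bidual}

Suppose that $\ell_1\hookrightarrow X^*$. By James's distortion theorem \cite{J}, any sequence equivalent to the unit vector basis of $\ell_1$ has a block basis $(f_m)$ such that
\begin{equation}\label{eq: l1}
\frac12\sum|a_m|\le\Big\|\sum a_mf_m\Big\|\le\sum|a_m|\qquad((a_m)\in c_{00}).
\end{equation}
Passing to a weak-star convergent subsequence, and then to the half-differences of disjoint pairs, we obtain a weak-star null sequence in $X^*$ which satisfies \eqref{eq: l1}. For such a sequence the operator $x\mapsto(f_m(x))$ maps $X$ onto $c_0$, since its adjoint is an embedding. This is the nontrivial half of the well-known fact \cite{JR} that, for separable $X$,
\begin{equation}\label{eq: JR}
\ell_1\hookrightarrow X^*\iff c_0\text{ is isomorphic to a quotient of }X.
\end{equation}

The next result is our substitute for a copy of $c_0$. Its proof uses the standard topological device of restricting a surjection to a compact set on which it is irreducible.

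\begin{proposition}\label{prop: K} Let $(f_m)\subset X^*$ satisfy \eqref{eq: l1}. There is a nonempty set $K\subset2Ba(X^{**})$ with the following property. Let $T$ be a finite rank operator on $X$, let $h_1,\dots,h_N\in6Ba(X^*)$, and let $\eta>0$. Then there is $m_0$ such that for all $m\ge m_0$, $z\in K$ and $(t_j)\in[-3,3]^N$ there exists $z'\in K$ with
$$\|T(z'-z)\|+\sum_{j=1}^N|z'(h_j+15f_{m+j})-t_j|\le\eta.$$
\end{proposition}

\begin{proof} Give $X^{**}$ the weak-star topology and $\Omega=[-1,1]^{\N}$ the product topology. The map $Qz=(z(f_m))_m$ is continuous. By \eqref{eq: l1} and the Hahn--Banach theorem, it maps the compact set $2Ba(X^{**})\cap Q^{-1}(\Omega)$ onto $\Omega$. By compactness and Zorn's lemma, this set has a minimal closed subset $K$ with $Q(K)=\Omega$.

Let $U$ be a nonempty relatively open subset of $K$. By minimality, $Q(K\setminus U)$ is a proper closed subset of $\Omega$, and its complement lies in $Q(U)$. So $Q(U)$ contains a nonempty basic open set. Hence there is an integer $m(U)$ such that the values $z'(f_m)$, for $m>m(U)$, can be simultaneously prescribed in $[-1,1]$ with $z'\in U$.

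The seminorm $p(z)=\|Tz\|+\sum_j|z(h_j)|$ is weak-star continuous. Cover $K$ by finitely many nonempty relatively open sets of $p$-diameter at most $\eta$, and let $m_0$ be the largest of the corresponding integers $m(U)$. Given $m\ge m_0$, $z$ and $(t_j)$, take a member $U$ of the cover which contains $z$. Since $|t_j-z(h_j)|\le15$, there is $z'\in U$ with $15z'(f_{m+j})=t_j-z(h_j)$ for all $j\le N$. The quantity to be estimated is then $p(z'-z)\le\eta$.
\end{proof}

\section{An Existence Result for Minimal Systems}\label{sec: minimal}

In view of Proposition~\ref{prop: necessary} and \eqref{eq: JR}, the following result completes the proof of part (a) of the Main Theorem.

\begin{theorem}\label{thm: minimal} Suppose that $\ell_1\hookrightarrow X^*$. Then $X$ has a normalized total minimal system $(e_i)$, with $\sup\|e_i^*\|\le135$, which has the $(\vp,\vp/405)$-SNQP for all $\vp>0$.
\end{theorem}

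For this section we fix a weak-star null sequence $(f_m)$ satisfying \eqref{eq: l1} and a set $K$ as in Proposition~\ref{prop: K}. We need two lemmas. The first supplies new vectors and the second adjusts their functionals.

\begin{lemma}\label{lem: l1n} Let $F\subset X$ be a finite-dimensional subspace, $X_0\subset X$ a closed subspace of finite codimension, and $I$ a finite set. There are $p_s\in Ba(X_0)$ $(s\in I)$ such that for all scalars $(c_s)$ some $h\in X^*$ satisfies
$$h|_F=0,\qquad h(p_s)=c_s\quad(s\in I),\qquad\|h\|\le3\max|c_s|.$$
\end{lemma}

\begin{proof} Lifting copies of $\ell_1^n$ from the quotient $c_0$, we see that $X$ has no nontrivial type. The same is then true of its closed subspaces of finite codimension, which therefore contain almost isometric copies of every $\ell_1^n$ \cite{MaP}.

Intersect $X_0$ with the kernels of finitely many norm one functionals which $\frac23$-norm $F$, and call the result $X_1$. For $e\in F$ and $x\in X_1$ we have $\|e\|\le\frac32\|e+x\|$, and hence $\|x\|\le\frac52\|e+x\|$. Choose $p_s\in Ba(X_1)$ with $\|\sum a_sp_s\|\ge\frac56\sum|a_s|$ for all $(a_s)$. Then $\|e+\sum a_sp_s\|\ge\frac13\sum|a_s|$ for $e\in F$, and the Hahn--Banach theorem gives $h$.
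\end{proof}

\begin{lemma}\label{lem: adjust} Suppose that $(x_i,x_i^*)_{i\le n}$ and $(u_j,h_j)_{j\le N}$ together form a biorthogonal system, with $\|u_j\|\le2$ and $\|h_j\|\le6$. Let $T=\sum x_i^*\otimes x_i$ and $\eta>0$. Then the $h_j$ can be replaced by functionals $u_j^*$ of norm at most $22$ so that the system remains biorthogonal and its projection $P'=T+\sum u_j^*\otimes u_j$ has the following property: for all $z\in K$ and $(t_j)\in[-3,3]^N$ there is $z'\in K$ with
\begin{equation}\label{eq: adjust}
\Big\|Tz+\sum_jt_ju_j-P'z'\Big\|\le\eta.
\end{equation}
\end{lemma}

\begin{proof} Let $R=T+\sum h_j\otimes u_j$ and put $u_j^*=h_j+15(f_{m+j}-R^*f_{m+j})$. The added functionals vanish on the range of $R$, so biorthogonality is preserved. Since $R$ has finite rank and $(f_m)$ is weak-star null, $\|R^*f_m\|\to0$. In particular $\|u_j^*\|\le22$ for large $m$. If $z'$ is given by Proposition~\ref{prop: K} with $\eta/4$ in place of $\eta$, then the left side of \eqref{eq: adjust} is at most $\eta/2+60\sum_j\|R^*f_{m+j}\|$. This is at most $\eta$ for large $m$.
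\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: minimal}]
For a finite biorthogonal system $(e_i,e_i^*)_{i\le n}$ write $E=[(e_i)_{i\le n}]$ and $P=\sum_{i\le n}e_i^*\otimes e_i$. Call the system \textit{admissible} if $\|e_i\|\le3$ and $\|e_i^*\|\le45$ for all $i$, and if there is $0\le\theta<1$ such that, for any $1$-nets and any $x\in E$, there are a quantized combination $y$ of $(e_i)_{i\le n}$ and $z\in K$ with
\begin{equation}\label{eq: admissible}
\|x-y-Pz\|\le\theta.
\end{equation}
The empty system is admissible. We describe two ways of extending an admissible system by adding new pairs. In both we fix $\eta>0$ with $\theta+2\eta<1$.

\medskip
\textit{Claim 1:} Let $\phi\in\ker P$ and $\phi^*\in X^*$ satisfy $\phi^*|_E=0$ and $\|\phi^*\|=\phi^*(\phi)=1$. Then there is an admissible extension such that $\phi$ is in the span of its vectors and $\phi^*$ is in the span of its functionals.

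\textit{Proof of Claim 1:} Choose $N$ with $\|\phi\|/N\le\eta$. Apply Lemma~\ref{lem: l1n} to $F=E+[\phi]$ and $X_0=\ker P\cap\ker\phi^*$ to get $p_1,\dots,p_N$. Put $p_0=0$ and $u_j=p_j-p_{j-1}$, so that $\|u_j\|\le2$ and $\|\sum u_j\|\le1$. Choose $h_j\in3Ba(X^*)$ vanishing on $F$, with $h_j(p_l)=1$ for $l\ge j$ and $h_j(p_l)=0$ for $l<j$. The pairs $(e_i,e_i^*)$, $(\phi,\phi^*)$ and $(u_j,h_j)$ form a biorthogonal system. Lemma~\ref{lem: adjust}, with $T=P+\phi^*\otimes\phi$, provides functionals $u_j^*$ and a projection $P'$.

Now add to $(e_i,e_i^*)_{i\le n}$ the pairs $(v_j,v_j^*)_{j\le N+1}$ of Lemma~\ref{lem: block}. The result is a biorthogonal system whose projection is $P'$. We have $\|v_j\|\le3$, $\|v_{N+1}^*\|\le23$ and $\|v_j^*\|\le45$.

Let $1$-nets be given, and let $x\in E$ and $w\in[(v_j)]$. Choose $y$ and $z$ as in \eqref{eq: admissible}. By Lemma~\ref{lem: block} there is a quantized combination $y'$ of $(v_j)$ with
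$$w-z(\phi^*)\phi-y'=\frac sN\phi+\sum_jt_ju_j,\qquad|s|\le1,\quad|t_j|\le3.$$
Choose $z'$ as in \eqref{eq: adjust}. Then
$$x+w-(y+y')-P'z'=(x-y-Pz)+\frac sN\phi+\Big(Tz+\sum_jt_ju_j-P'z'\Big)$$
has norm at most $\theta+2\eta<1$. This proves Claim~1.

\medskip
We have no bound on $\|P\|$, so \eqref{eq: admissible} does not say that $y$ is close to $x$. The second extension removes the term $Pz$.

\medskip
\textit{Claim 2:} There is an admissible extension such that, for any $1$-nets, every $x\in E$ is within distance $17/2$ of a quantized combination of the extended system.

\textit{Proof of Claim 2:} By Goldstine's theorem, and since $P$ has finite rank, there is a finite set $A\subset2Ba(X)$ such that every $Pz$ with $z\in K$ is within distance $1$ of some $Pa$ with $a\in A$. Fix an integer $l>2\max_{a\in A}\|Pa-a\|$ and a finite set $\Delta\subset[1,3]$ which is $(1/l)$-dense in $[1,3]$. Let $\mathcal T$ be the finite tree of all sequences $(a,d_1,\dots,d_k)$ with $a\in A$, $0\le k\le l$ and $d_i\in\Delta$. We write $(s,d)$ for the sequence $s$ followed by $d$.

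Apply Lemma~\ref{lem: l1n} to $F=E+[A]$ and $X_0=\ker P$ to get $(p_s)_{s\in\mathcal T}$. Define vectors $r_s,v_s\in\ker P$ and numbers $\lambda_s$ recursively by
$$r_{(a)}=Pa-a,\qquad\lambda_s=\max(3,\|r_s\|),\qquad v_s=\frac{r_s}{\lambda_s}+\frac{p_s}2,\qquad r_{(s,d)}=r_s-dv_s.$$
Then $\|v_s\|\le3/2$. Since $1\le d\le3$, we also have
\begin{equation}\label{eq: descent}
\|r_{(s,d)}\|\le\|r_s\|-d+\frac d2\le\|r_s\|-\frac12\qquad\text{whenever }\|r_s\|\ge3.
\end{equation}

For $s,t\in\mathcal T$ put $c(s,t)=d$ if $t$ equals or extends $(s,d)$, and put $c(s,t)=0$ if there is no such $d$. Note that $c(s,s)=0$ and that $c(s,(t,d))=c(s,t)+d\delta_{st}$. The numbers $2(\delta_{st}+c(s,t)/\lambda_t)$ lie in $[0,2]$, so there are $h_s\in6Ba(X^*)$ vanishing on $F$ with
$$h_s(p_t)=2\Big(\delta_{st}+\frac{c(s,t)}{\lambda_t}\Big)\qquad(t\in\mathcal T).$$
We check by induction on the length of $t$ that
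$$h_s(r_t)=-c(s,t)\quad\text{and}\quad h_s(v_t)=\delta_{st}.$$
The first identity holds for $t=(a)$ because $r_{(a)}\in F$. For each $t$ the first identity implies the second, by the choice of $h_s(p_t)$. The two together give the first identity for $(t,d)$.

Thus the pairs $(e_i,e_i^*)$ and $(v_s,h_s)$ form a biorthogonal system. Use Lemma~\ref{lem: adjust}, with $T=P$, to replace the $h_s$ by functionals $v_s^*$ of norm at most $22$. The resulting extension is admissible. Indeed, given $x\in E$ and $w=\sum\alpha_sv_s$, choose $y,z$ as in \eqref{eq: admissible}, round each $\alpha_s$ to a point of its net with an error $t_s\in[-1,1]$, and apply \eqref{eq: adjust}. This gives \eqref{eq: admissible} for $x+w$ and the extended system, with $\theta+\eta$ in place of $\theta$.

Finally, let $x\in E$, let $1$-nets be given, and denote the net of $v_s$ by $D_s$. Choose $y,z$ as in \eqref{eq: admissible} and $a\in A$ with $\|Pz-Pa\|\le1$. We walk along the tree, starting at $(a)$. At a node $s$ with $\|r_s\|\ge3$, choose $\beta_s\in D_s\cap[1,3]$ and $d\in\Delta$ with $|d-\beta_s|\le1/l$, and move to $(s,d)$. By \eqref{eq: descent} and the choice of $l$, after fewer than $l$ steps we reach a node $t$ with $\|r_t\|<3$. Let $y'=\sum\beta_sv_s$, summed over the nodes visited before $t$. This is a quantized combination, and
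$$\|r_{(a)}-y'\|\le\|r_t\|+l\cdot\frac1l\cdot\frac32\le\frac92.$$
Since $Pa=a+r_{(a)}$, we conclude that
$$\|x-y-y'\|\le\|x-y-Pz\|+\|Pz-Pa\|+\|a\|+\|r_{(a)}-y'\|\le1+1+2+\frac92.$$
This proves Claim~2.

\medskip
We finish by the usual alternating procedure of Markushevich. Let $(x_k)$ be dense in $X$ and let $(x_k^*)\subset X^*$ separate points. Starting with the empty system, perform the following three steps for $k=1,2,\dots$, where $E$ and $P$ always refer to the current system.
\begin{itemize}
\item[(1)] If $x_k\notin E$, choose a norm one functional $\phi^*$ which vanishes on $E$ but not at $x_k-Px_k$. Apply Claim~1 with $\phi$ the appropriate multiple of $x_k-Px_k$.
\item[(2)] If $x_k^*\ne P^*x_k^*$, let $\phi^*$ be the normalization of $x_k^*-P^*x_k^*$. It vanishes on $E$, so $\phi^*(\phi)=1$ for some $\phi\in\ker P$. Apply Claim~1.
\item[(3)] Apply Claim~2.
\end{itemize}
We obtain a biorthogonal sequence $(e_i,e_i^*)$ with $\|e_i\|\le3$ and $\|e_i^*\|\le45$, and hence $\|e_i\|\ge1/45$. By (1) its linear span is dense, and by (2) it is total. By (3) and density it has the $(9,1)$-SNQP. Its normalization is the required system, by Remarks~\ref{rems: elementary}.
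\end{proof}

\section{An Existence Result for Bases}\label{sec: bases}

A semi-normalized basis is a bounded minimal system. So part (b) of the Main Theorem follows from Proposition~\ref{prop: necessary} and the next result.

\begin{theorem}\label{thm: bases} Suppose that $X$ has no finite cotype and has a basis $(b_i)$ with $\ell_1\hookrightarrow[(b_i^*)]$. Then $X$ has a normalized basis $(e_i)$ with the SNQP such that $[(e_i^*)]=[(b_i^*)]$. In particular, if $(b_i)$ is shrinking, then $(e_i)$ is shrinking and hence weakly null.
\end{theorem}

\begin{proof} By Remarks~\ref{rems: elementary} we may renorm $X$ and rescale $(b_i)$ so that it is normalized and bimonotone, and it suffices to find a semi-normalized $(e_i)$. Let $(S_n)$ be the basis projections, with $S_0=0$. By the Bessaga--Pe\l czy\'nski selection principle \cite{BP} and James's theorem, there is a block basis $(f_m)$ of $(b_i^*)$ satisfying \eqref{eq: l1}. Let $K$ be given by Proposition~\ref{prop: K}.

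\medskip
\textit{Step 1: a finite-dimensional decomposition.} We choose integers $0=n_0<n_1<\cdots$, and write
$$G_k=[(b_i)_{n_{k-1}<i\le n_k}],\qquad\nu_k=\dim G_k,\qquad M_k=2^k\nu_k,$$
$$N_1=0,\qquad N_{k+1}=N_k+\nu_kM_k.$$
At the same time we choose biorthogonal systems $(u_j^k,g_j^k)_{j\le N_k}$, with $u_j^k\in G_k$ and $g_j^k\in[(b_i^*)_{n_{k-1}<i\le n_k}]$, such that
\begin{equation}\label{eq: linfty}
\Big\|\sum_jt_ju_j^k\Big\|\le\max_j|t_j|\quad\text{for all }(t_j),\qquad\|g_j^k\|\le17.
\end{equation}

Put $n_1=1$; the first system is empty. Suppose that $n_k$ has been chosen, so that $N_{k+1}$ is known. The space $[(b_i)_{i>n_k}]$ has no finite cotype. Hence there are $q>n_k$ and vectors $u_j^{k+1}\in[(b_i)_{n_k<i\le q}]$, $j\le N_{k+1}$, with
$$\frac12\max|t_j|\le\Big\|\sum_j t_ju_j^{k+1}\Big\|\le\max|t_j|\quad\text{for all }(t_j).$$
Extend their coordinate functionals by the Hahn--Banach theorem and compose with $S_q-S_{n_k}$. This gives biorthogonal functionals $h_j\in[(b_i^*)_{n_k<i\le q}]$ of norm at most $2$. Apply Proposition~\ref{prop: K} with $T=S_{n_k}$ and $\eta=2^{-k}$, and take $m\ge m_0$ so large that $f_{m+1}$ is supported beyond $q$. Put $g_j^{k+1}=h_j+15f_{m+j}$, and choose $n_{k+1}$ beyond the supports of these functionals. This completes the inductive choice.

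Define
$$\pi_k=\sum_jg_j^k\otimes u_j^k,\qquad\rho_k=S_{n_k}-S_{n_{k-1}}-\pi_k,\qquad P_k=S_{n_k}+\pi_{k+1},$$
so that $\pi_1=P_0=0$. The operators $\rho_1,\pi_2,\rho_2,\pi_3,\dots$ are projections, and the product of any two of them is zero. We have $\|\pi_k\|\le17$, $\|\rho_k\|\le18$, $\|P_k\|\le18$, and
\begin{equation}\label{eq: identities}
P_k-P_{k-1}=\rho_k+\pi_{k+1},\qquad P_{k-1}+\rho_k=S_{n_k}.
\end{equation}
The ranges of the $P_k$ have dense union. So $(P_k)$ is the sequence of projections of a finite-dimensional decomposition of $X$ into the spaces
$$H_k=\rho_k(X)\oplus\pi_{k+1}(X).$$
Let $C_k=\{\sum_jt_ju_j^{k+1}\colon\max|t_j|\le3\}$. By the choice of the $g_j^{k+1}$, for all $z\in K$ and $u\in C_k$ there is $z'\in K$ with
\begin{equation}\label{eq: steer}
\|S_{n_k}z+u-P_kz'\|\le2^{-k}.
\end{equation}

\medskip
\textit{Step 2: the basis.} Let $W_k=G_k\oplus_\infty\ell_\infty^{\nu_kM_k}$ and define $J_k\colon W_k\to H_k$ by
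$$J_k(x,t)=\rho_kx+\sum_{j\le N_k}g_j^k(x)u_j^{k+1}+\sum_{j\le\nu_kM_k}t_ju_{N_k+j}^{k+1}.$$
This is a bijection, with inverse
$$J_k^{-1}w=\Big(\rho_kw+\sum_{j\le N_k}g_j^{k+1}(w)u_j^k,\ \big(g_{N_k+j}^{k+1}(w)\big)_{j\le\nu_kM_k}\Big).$$
By \eqref{eq: linfty}, both $J_k$ and $J_k^{-1}$ have norm at most $35$.

Divide the unit vectors of $\ell_\infty^{\nu_kM_k}$ into $\nu_k$ groups of size $M_k$, one group for each $b_i\in G_k$. This gives a bimonotone decomposition of $W_k$ into the spaces $[b_i]\oplus_\infty\ell_\infty^{M_k}$. In each of these take the basis $(v_j)_{j\le M_k+1}$ of Lemma~\ref{lem: block}, formed from $\phi=b_i$ and the unit vectors of the group. It is normalized. Its basis constant is at most $3$, because $\|v_j^*\|\le3$ and $\|\sum_{j\le M_k}a_jv_j\|=\max|a_j|$. Listed one after another, these bases form a normalized basis of $W_k$ with constant at most $4$.

Apply $J_k$ and list the resulting bases of $H_1,H_2,\dots$ in order. Their basis constants are uniformly bounded, so we obtain a semi-normalized basis $(e_i)$ of $X$. The range of $P_k^*$ lies between the ranges of $S_{n_k}^*$ and $S_{n_{k+1}}^*$, and therefore $[(e_i^*)]=[(b_i^*)]$.

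\medskip
\textit{Step 3: quantization.} Assign a $1$-net to each $e_i$. Let $w\in H_k$. Applying Lemma~\ref{lem: block} in each group, we find a quantized combination $y$ of the basis of $H_k$ such that $J_k^{-1}(w-y)=(x',t)$, where $\|x'\|\le\nu_k/M_k=2^{-k}$ and $\|t\|_\infty\le3$. Then $u=J_k(0,t)$ belongs to $C_k$, and
\begin{equation}\label{eq: blockerror}
\|w-y-u\|\le35\cdot2^{-k}.
\end{equation}

Now fix $x\in X$. We construct $z_k\in K$ and quantized combinations $y_k$ of the basis vectors in $H_1,\dots,H_k$ such that
\begin{equation}\label{eq: induction}
\|P_kx-y_k-P_kz_k\|\le36\sum_{i=1}^k2^{-i}.
\end{equation}
Let $y_0=0$ and let $z_0\in K$ be arbitrary. Given $y_{k-1}$ and $z_{k-1}$, choose $y$ and $u$ as in \eqref{eq: blockerror} for
$$w=(P_k-P_{k-1})x-\rho_kz_{k-1}\in H_k.$$
Put $y_k=y_{k-1}+y$, and let $z_k$ be given by \eqref{eq: steer} for $z_{k-1}$ and $u$. By \eqref{eq: identities},
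\begin{align*}
P_kx-y_k-P_kz_k={}&(P_{k-1}x-y_{k-1}-P_{k-1}z_{k-1})+(w-y-u)\\
&+(S_{n_k}z_{k-1}+u-P_kz_k),
\end{align*}
which proves \eqref{eq: induction}. Since $\|P_kz_k\|\le36$ and $P_kx\to x$, we have $\|x-y_k\|\le73$ for large $k$. Thus $(e_i)$ has the $(73,1)$-SNQP.
\end{proof}

The condition $\ell_1\hookrightarrow[(b_i^*)]$ depends on the basis. For instance, it fails for the unit vector basis of $\ell_1$. We next give two situations in which a suitable basis can be found. The second half of the proof follows the method by which Johnson, Rosenthal and Zippin \cite{JRZ} construct shrinking bases.

\begin{proposition}\label{prop: goodbasis} Suppose that $X$ has a basis and that one of the following holds:
\begin{itemize}
\item[(i)] $X^*$ has the bounded approximation property and $\ell_1\hookrightarrow X^*$;
\item[(ii)] $c_0\hookrightarrow X^{**}$.
\end{itemize}
Then $X$ has a basis whose biorthogonal functionals span a space containing $\ell_1$.
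\end{proposition}

\begin{proof} Let $(b_i)$ be a basis with projections $(S_n)$, and let $B=[(b_i^*)]$. We may assume that $B$ does not contain $\ell_1$. We first find a sequence $(f_j)\subset X^*$ equivalent to the unit vector basis of $\ell_1$, a linear subspace $Y\subset X^*$ containing all $f_j$ and all $b_i^*$, and $\lambda<\infty$, such that
\begin{itemize}
\item[$(*)$] every finite-dimensional subspace $F\subset Y$ is fixed pointwise by a finite rank operator $T\colon X^*\to Y$ with $\|T\|\le\lambda$.
\end{itemize}

In case (i) take $Y=X^*$. In case (ii), $X^*$ contains a complemented copy of $\ell_1$ \cite{BP}, so there are operators $U\colon\ell_1\to X^*$ and $R\colon X^*\to\ell_1$ with $RU=I$. By Rosenthal's theorem and the Schur property of $\ell_1$, the restriction $R|_B$ is compact. After discarding finitely many coordinates of $\ell_1$, we may therefore assume that $\|R|_B\|\,\|U\|\sup\|S_n\|\le1/2$. Let $\tilde Rx^*$ be the limit of $RS_n^*x^*$ along a fixed free ultrafilter, in the weak-star topology of $\ell_1=c_0^*$. Then $\tilde R=R$ on $B$ and $\|\tilde RU\|\le1/2$. So $R'=(I-\tilde RU)^{-1}(R-\tilde R)$ satisfies $R'U=I$ and $R'|_B=0$. Let $(f_j)$ be the image under $U$ of the unit vector basis, let $Y$ be the linear span of the $f_j$ and the $b_i^*$, and let $(\Pi_n)$ be the basis projections of $\ell_1$. The operators
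$$U\Pi_nR'+S_n^*(I-UR')$$
are uniformly bounded, have finite-dimensional range in $Y$, and fix $f_j$ and $b_j^*$ for $j\le n$. This gives $(*)$.

Now let $F$ and $T$ be as in $(*)$, let $H=T(X^*)$, and let $X_{00}$ be the linear span of $(b_i)$. By local reflexivity in the form given in \cite{D}, the space of operators from $X^*$ to $H$ is isometrically the bidual of its subspace of weak-star continuous operators. By Goldstine's theorem and the density of $X_{00}$, there are finite rank operators $A_0\colon X\to X_{00}$ with $\|A_0\|\le\lambda$ and $A_0^*(X^*)\subset H$, such that $A_0^*$ is arbitrarily close to the identity on $F$. Fix a basis $(\psi_l)$ of $F$ and biorthogonal vectors $x_l\in X_{00}$. For a suitable $A_0$, the operator
$$A=A_0+\sum_l(\psi_l-A_0^*\psi_l)\otimes x_l$$
has norm at most $\lambda+1$. Its adjoint fixes $F$ pointwise and has range in $Y$. For all large $n$ we have $A(X)\subset S_n(X)$, and then $P=S_n+A-AS_n$ is a projection onto $S_n(X)$. The adjoint $P^*=A^*+S_n^*(I-A^*)$ again fixes $F$ pointwise and has range in $Y$.

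Starting from $P_0=0$ and $n_0=0$, we can thus choose uniformly bounded projections $P_k$ onto $S_{n_k}(X)$, with $n_k>n_{k-1}$, such that $P_k^*$ has range in $Y$ and fixes $f_k$ and every element of $P_{k-1}^*(X^*)$. Then $P_kP_{k-1}=P_{k-1}P_k=P_{k-1}$, so the $P_k$ define a finite-dimensional decomposition of $X$. The operator $I-P_{k-1}$ maps $[(b_i)_{n_{k-1}<i\le n_k}]$ onto $(P_k-P_{k-1})(X)$, with inverse $I-S_{n_{k-1}}$. Hence the vectors $(I-P_{k-1})b_i$, for $n_{k-1}<i\le n_k$ and $k\ge1$, form a basis of $X$. The span of its biorthogonal functionals contains every $P_k^*(X^*)$, and so every $f_k$.
\end{proof}

\begin{corollary}\label{cor: BAP} Let $X$ have a basis.
\begin{itemize}
\item[(a)] If $X^*$ has the bounded approximation property, then $X$ has a basis with the NQP if and only if $X$ has no finite cotype and $c_0$ is isomorphic to a quotient of $X$.
\item[(b)] If $c_0\hookrightarrow X^{**}$, then $X$ has a normalized basis with the SNQP.
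\end{itemize}
\end{corollary}

\begin{proof} Combine Theorem~\ref{thm: bases} with Propositions~\ref{prop: necessary} and \ref{prop: goodbasis} and with \eqref{eq: JR}. For (b), recall that $X$ and $X^{**}$ have the same cotype.
\end{proof}

\section{Examples}\label{sec: examples}

\subsection{Spaces which do not contain $c_0$}
The duals of $\ell_1$ and $L_1[0,1]$ contain $\ell_1$. By Theorem~\ref{thm: minimal}, both spaces have bounded total minimal systems with the SNQP. Since they have cotype $2$, neither has an NQP basis.

By Proposition~\ref{prop: goodbasis}(i), $\ell_1$ has a basis whose biorthogonal functionals span a space containing $\ell_1$. Interlacing bases, we deduce from Theorem~\ref{thm: bases} that $\ell_1\oplus Y$ has an SNQP basis whenever $Y$ has a basis and no finite cotype. The choice $Y=(\sum_n\oplus\ell_\infty^n)_1$ gives a separable dual space which has an SNQP basis, an unconditional basis, and the Schur property.

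A separable infinite-dimensional $\mathcal L_\infty$-space has a basis \cite{JRZ} and no finite cotype. Its dual is an $\mathcal L_1$-space, so it has the bounded approximation property and contains $\ell_1$ (see \cite{LR}). Thus every such space has an SNQP basis. This applies to the hereditarily indecomposable space of Argyros and Haydon \cite{AH}. That space has a shrinking basis, so it even has a normalized weakly null basis with the SNQP.

\subsection{The role of the approximation property}
The next example completes the proof of part (c) of the Main Theorem. It shows that the condition in part (b) cannot be weakened to $\ell_1\hookrightarrow X^*$.

\begin{theorem}\label{thm: pisier} There is a Banach space with a basis, with no finite cotype, and with a quotient isomorphic to $c_0$, which has no basis with the NQP.
\end{theorem}

\begin{proof} By a theorem of Pisier \cite{P1}, there is a separable space $V$ containing $\ell_1$ such that $V$ and $V^*$ have cotype $2$. Then $V^{**}$ has cotype $2$ as well. By Pisier's factorization theorem \cite[Theorem 4.1]{P2}, there is $C$ such that every finite rank operator $T$ on $V^*$ factors through a Hilbert space, with the product of the norms of the factors at most $C\|T\|$. Note that $V^*$ contains $\ell_1$, since it has $\ell_\infty$ as a quotient.

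By a theorem of Lindenstrauss \cite{L}, there is a space $Z$ such that $Z^{**}$ has a basis and $Z^{**}/Z$ is isomorphic to $V$. Let
$$X=Z^{**}\oplus\Big(\sum_n\oplus\ell_\infty^n\Big)_2,\qquad W=Z^*\oplus\Big(\sum_n\oplus\ell_1^n\Big)_2.$$
Then $X$ has a basis and no finite cotype. Since $Z^{***}=Z^*\oplus Z^\perp$, we may identify $X^*$ isomorphically with $W\oplus V^*$. By \eqref{eq: JR}, $X$ has a quotient isomorphic to $c_0$. Let $\pi$ be the projection of $X^*$ onto $V^*$ along $W$.

Suppose that $X$ has an NQP basis $(e_i)$, with projections $(S_n)$. By Proposition~\ref{prop: necessary}, $[(e_i^*)]$ contains a copy of $\ell_1$. The space $W$ has separable dual, so it does not contain $\ell_1$, and hence $I-\pi$ is strictly singular on this copy. Given $\eta>0$, we can therefore find $Y\subset[(e_i^*)]$ isomorphic to $\ell_1$ with $\|(I-\pi)|_Y\|\le\eta$. We take $\eta$ so that $(1+\|\pi\|\sup\|S_n\|)\eta\le1/4$. For $y\in Y$ we have $S_n^*y\to y$ in norm, and
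$$\pi S_n^*\pi y-y=\pi(S_n^*y-y)-(I+\pi S_n^*)(I-\pi)y.$$
So for each finite-dimensional $F\subset Y$ there is $n$ such that $\|\pi S_n^*\pi y\|\ge\|y\|/2$ for all $y\in F$. But the operators $\pi S_n^*|_{V^*}$ are uniformly bounded finite rank operators on $V^*$, so the operators $\pi S_n^*\pi$ factor uniformly through Hilbert space. It follows that the finite-dimensional subspaces of $Y$ are uniformly Euclidean. This is impossible, as $Y$ is isomorphic to $\ell_1$.
\end{proof}

\subsection{A basis with the NQP but not the SNQP}
By the Main Theorem, the same spaces have NQP bases and SNQP bases. For an individual basis, however, the two properties differ.

\begin{proposition} There is a basis with the NQP whose normalization fails the NQP. In particular, this basis fails the SNQP.
\end{proposition}

\begin{proof} Consider finitely supported families $a=(a_j^k)$, where $k\ge1$ and $1\le j\le2^{k+1}$, with the norm
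$$\|a\|=\max\Big\{\sup_{k,l}\Big|\sum_{j\le l}a_j^k\Big|,\ \sum_k\Big|\sum_ja_j^k\Big|\Big\}.$$
In the lexicographic order, the unit vectors $(s_j^k)$ form a normalized basis of the completion, with constant at most $2$. They fail the NQP, because $\frac12\sum_{k\le n}s_1^k$ has distance at least $n/2$ from every vector with integer coordinates.

Put $e_j^k=s_j^k$ for odd $j$ and $e_j^k=(1+2^{-k})s_j^k$ for even $j$. Let $a$ be finitely supported. For each $k$ which occurs in its support, choose integer coefficients for $e_1^k,e_2^k,\dots$ successively so that all partial sums of the coordinates of the error in the $k$-th block lie in $[-1,1]$. Let $\sigma$ be the last of these sums and let $q=\lfloor2^k|\sigma|\rfloor\le2^k$. Add to the approximant the vector
$$\operatorname{sign}(\sigma)\sum_{l\le q}(e_{2l}^k-e_{2l-1}^k).$$
Its partial sums lie in $[-1,1]$, and its total sum is $\operatorname{sign}(\sigma)q2^{-k}$. The new error has partial sums in $[-2,2]$, and its sum over the $k$-th block has modulus at most $2^{-k}$. So the error has norm at most $2$, and $(e_j^k)$ has the NQP. The last assertion follows from Remarks~\ref{rems: elementary}.
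\end{proof}

\section{Containment of $c_0$}\label{sec: c0}

We return to the CQP and prove part (d) of the Main Theorem. A minimal system which is total, or bounded, has no norm convergent subsequence. So condition (c) below covers both kinds of systems.

\begin{theorem}\label{thm: CQP} The following are equivalent:
\begin{itemize}
\item[(a)] $c_0\hookrightarrow X$;
\item[(b)] $X$ has a bounded total minimal system with the SCQP;
\item[(c)] $X$ has a dictionary with the CQP which is not relatively norm compact.
\end{itemize}
On the other hand, every separable infinite-dimensional space has a norm convergent minimal system with the SCQP.
\end{theorem}

\begin{proof} The implication (a) $\Rightarrow$ (b) is \cite[Theorem 4.1]{DOSZ}, and (b) $\Rightarrow$ (c) is clear. For (c) $\Rightarrow$ (a) we use \cite[Theorem 6.1]{DOSZ}, by which the closed span of a semi-normalized basic sequence with the CQP contains $c_0$.

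The inequality defining the CQP passes to subsequences and, with a change of $\vp$, to images under bounded operators. So $X$ contains a semi-normalized sequence $(e_i)$ with the CQP such that $\inf_{i\ne j}\|e_i-e_j\|>0$. If it has a basic subsequence, we are done. Otherwise it is relatively weakly compact, by the Kadec--Pe\l czy\'nski criterion \cite[Theorem 1.5.6]{AK}, and we may assume that it converges weakly to some $x$. Let $P$ be a projection on $X$ with kernel $[x]$. Then $(Pe_i)$ is weakly null. It is not norm null, because $(I-P)e_i\to x$ in norm. Hence it has a semi-normalized basic subsequence. This subsequence has the CQP, and (a) follows.

For the last assertion, let $(x_i)_{i\ge0}$ be a normalized minimal system for $X$, and put $e_i=x_0+2^{-i}x_i$ for $i\ge1$. Then $e_i\to x_0$, so $(e_i)$ has dense span, and $(2^ix_i^*)$ is biorthogonal to it. Given $1$-nets and a finite sum $\sum_{i\in E}a_ie_i$, choose $d_i\in D_i$ $(i\in E)$ successively so that the partial sums of $(a_i-d_i)_{i\in E}$ lie in $[-1,1]$. Then $|a_i-d_i|\le2$, and $\|\sum_{i\in E}(a_i-d_i)e_i\|\le1+2\sum2^{-i}=3$.
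\end{proof}

Two questions are not settled here. The first is from \cite{DOSZ}, and the second is suggested by the proof of Theorem~\ref{thm: pisier}.

\begin{problems} (1) Does every dictionary with the CQP have the SCQP?

(2) Let $X$ have a basis and no finite cotype. Suppose that some bounded sequence of finite rank operators on $X^*$ converges pointwise to the identity on a subspace isomorphic to $\ell_1$. Does $X$ have a basis with the NQP?
\end{problems}

\end{document}
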